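\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fpd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Routh's procedure for non-free group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} Routh reduction is carried out for a proper group
action which need not be free, an invariant Lagrangian which need not be
regular, and an arbitrary value of momentum. On each orbit type stratum we
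obtain Routh equations of the familiar kind, together with a further equation
for the directions normal to the stratum. We prove that every solution of these
equations is the reduction of a solution of the Euler-Lagrange equations,
however often it changes stratum, and we determine when the reconstruction is
unique. Examples show that the reconstructed solution of a singular Lagrangian
may fail to be $C^1$, and that reconstruction may fail altogether for a
non-proper action.}

\section{Introduction}

The most familiar instance of Routh's procedure \cite{Routh} is motion in a
central field. For the Lagrangian $L=\half(\dot r^2+r^2\dot\theta^2)-V(r)$ one
fixes the angular momentum $r^2\dot\theta=\mu$ and forms the Routhian
\[
\R=L-\mu\dot\theta=\half\dot r^2-V(r)-\frac{\mu^2}{2r^2}.
\]
One then solves the Euler-Lagrange equation of $\R$ for $r$, and recovers
$\theta$ by a quadrature. Each step presupposes that $r\neq0$, in other words
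that the rotation group acts freely.

In that example little is lost by discarding the origin. Consider, however, two
particles $q_1,q_2\in\reals^3$ of unit mass in a rotation-invariant potential.
A collinear configuration $q_a=x^ae$, $|e|=1$, is fixed by a circle of
rotations. If we imitate Routh on the set of such configurations we arrive at
\begin{equation}\label{beads}
\R=\half\big((\dot x^1)^2+(\dot x^2)^2\big)-V-\frac{|\mu|^2}{2\big((x^1)^2+(x^2)^2\big)}.
\end{equation}
For $\mu\neq0$, most solutions of the Euler-Lagrange equations of this function
do not come from motions of the particles: they describe two beads on a
rotating rod. Nor can collinear configurations be treated as isolated events.
We will see that the set of times at which a motion is collinear can be any
closed subset of a compact interval.

Routh's procedure was extended to non-Abelian groups by Marsden, Ratiu and
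Scheurle \cite{MS,MRS} for simple mechanical systems. Crampin and Mestdag
\cite{CM} used quasi-velocities to obtain the reduced equations, and a
reconstruction method, for a general regular Lagrangian whose Hessian is also
non-singular in the group directions. The regularity assumptions were later
removed by Langerock and Castrill\'on L\'opez \cite{LC} and by
Garc\'{\i}a-Tora\~no Andr\'es, Mestdag and Yoshimura \cite{GMY}, and
quasi-invariant Lagrangians were treated in \cite{LCV}. In all of this work the
action is free and proper.

Non-free actions have been studied mainly on the Hamiltonian side. The reduced
phase space is then a stratified symplectic space \cite{SL,BL}, and a
Hamiltonian trajectory never leaves its stratum. The relation of this space to
the configuration space has been worked out when there is a single orbit type
\cite{Hoch}, and at zero momentum \cite{PRS,DR}. Local normal forms and
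equations near a singular orbit are given in \cite{Schmah,RSS}, and the
projections of geodesics to an orbit space are studied in \cite{AKLM}. The
dynamics of implicit Hamiltonian systems is projected to the strata of a
quotient in \cite{BR,JRS}. For a singular Lagrangian, however, a solution can
change stratum even in phase space. We know of no earlier reconstruction
theorem which covers such solutions.

Our main result, Theorem~\ref{main}, removes the assumption of freeness from
Routh reduction, with no condition on the invariant Lagrangian or on the
momentum. Over each stratum of configuration space we write down equations on
the reduced space. They consist of the Routh equations of \cite{CM}, suitably
interpreted, and a normal equation which has no counterpart for free actions.
A reduced curve comes from a solution of the Euler-Lagrange equations if and
only if it satisfies, at almost every time, the equations of the stratum in
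which it then lies. For regular Lagrangians we obtain a bijection between
smooth solutions, taken modulo the isotropy group of the momentum, and
continuous reduced solutions.

The difficulty lies in the reconstruction. The usual method integrates a
differential equation on the group, and near a singular orbit the right-hand
side of that equation need not be integrable. We replace it by a theorem on
lifting a curve from an orbit space with prescribed velocity. Its proof is an
induction over slices, a device which we take from the theory of lifting curves
over invariants \cite{KLMR,PR}; in that theory the velocity is not prescribed.

Section~2 fixes our conventions, and in Section~3 we derive the Routh equations
on a stratum. The lifting theorem is proved in Section~4. Section~5 contains
the reduction theorem, its refinements for regular Lagrangians, and an
extension to non-proper actions with compact isotropy groups. Section~6 treats
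simple mechanical systems. The examples in Section~7 show where the limits of
the results lie.

\section{Preliminaries}

Manifolds and Lie groups are second countable, and groups need not be
connected. Let $G$ act properly on the left on a manifold $P$. We write $gz$
for this action and for those it induces, $G_z$ for the isotropy group of $z$,
$\g z$ for the tangent space to its orbit, and $[z]$ for its class in $P/G$.
The fixed subspace of a representation $E$ of a group $H$ is $E^H$.

By the slice theorem \cite{Palais,DK}, a point whose isotropy group is $H$,
necessarily compact, has an invariant neighbourhood
\[
U=G\times_HS,\qquad [gh,s]=[g,hs],
\]
where $S$ is an orthogonal representation of $H$ and the given point is
$[e,0]$. We call $U$ a \emph{tube}. Write $S=\reals^d\oplus W$ with
$\reals^d=S^H$ and $W^H=0$, and accordingly $s=(x,y)$. The isotropy group of
$[e,s]$ is $H_y$, which is a proper subgroup of $H$ unless $y=0$. A proper
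closed subgroup of a compact Lie group has smaller dimension, or else has the
same dimension and fewer components. So the \emph{stratum} of points with
isotropy group conjugate to $H$ meets $U$ precisely in the submanifold $y=0$,
which we call the \emph{core} of the tube. There are countably many strata, and
so $P$ is covered by the cores of countably many tubes.

Invariant functions on $U$ correspond to $H$-invariant functions on $S$. After
multiplication by a cut-off function of $|s|$ they extend by zero to invariant
functions on $P$; we will use this without comment. By Schwarz's theorem
\cite{Schwarz}, every smooth invariant function on a representation of a
compact group is a smooth function of any finite set of generators of the
invariant polynomials.

Choose an $H$-invariant splitting $\g=\h\oplus\m$ and an $H$-invariant norm on
$\m$. For $\dot s\in S$ and $\xi\in\m$, let $[g,s,\dot s,\xi]$ be the initial
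velocity of the curve $[g\exp t\xi,s+t\dot s]$. This identifies $TU$ with
$G\times_H(S\times S\times\m)$. The tangent space at $z$ to the stratum through
$z$ is $\g z+(T_zP)^{G_z}$. Since $\g[e,s]$ consists of the vectors with
$\dot s\in\h s$, we see that
\begin{equation}\label{tangent}
[e,s,\dot s,\xi]\mbox{ is tangent to its stratum}
\iff \dot s\in\h s+S^{H_s}.
\end{equation}
The condition on the right says that $\dot s$ is tangent to its stratum for the
action of $H$ on $S$.

We will often use the following remark.
\begin{itemize}
\item[(Z)] If a function on an interval is differentiable almost everywhere and
vanishes on a set $C$, then its derivative vanishes almost everywhere on $C$.
\end{itemize}
Indeed, all but countably many points of $C$ are non-isolated. Applying this in
countably many tubes, we find that the velocity of a locally Lipschitz curve in
$P$ is tangent to its stratum at almost every time.

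We also need Filippov's lemma \cite[Theorem~18.17]{AB}. Let $A$ be a compact
metric space and $X$ a separable metric space. Let $F:I\times A\to X$ be
measurable in its first argument and continuous in its second, and let
$\phi:I\to X$ be measurable, with $\phi(t)\in F(t,A)$ for all $t$. Then
$\phi(t)=F(t,\xi(t))$ for some measurable $\xi:I\to A$.

Now let $G$ act properly on $M$, and hence on $TM$ and $T^*M$, and let $L$ be a
smooth invariant function on $TM$. Let $\F:TM\to T^*M$ be its Legendre map. A
singular Lagrangian has no Euler-Lagrange field, and we use instead the
evolution operator of \cite{BGPR}. This is the map $\Gamma:TM\to T(T^*M)$ given
in natural coordinates by
\[
\Gamma(v)=v^\alpha\fpd{}{q^\alpha}+\fpd{L}{q^\alpha}\fpd{}{p_\alpha}
\ \in\ T_{\F(v)}(T^*M).
\]
It projects onto $v$. If $\vec Z$ is the fibre-linear function on $T^*M$
defined by a vector field $Z$, then $\Gamma(\vec Z)=Z^{\rm C}(L)$, where
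$Z^{\rm C}$ is the complete lift. These two properties show that $\Gamma$ is
well defined and equivariant. They also give $\Gamma(J)=0$, where
$J:T^*M\to\g^*$ is the momentum map. When $L$ is regular, that is, when $\F$ is
a local diffeomorphism, $\Gamma=T\F\circ\Gamma_L$, where $\Gamma_L$ is the
Euler-Lagrange field on $TM$.

An \emph{extremal} is a locally Lipschitz curve $c:I\to M$, on an interval $I$,
over which there is a locally Lipschitz curve $z$ in $T^*M$ such that
\[
\dot z=\Gamma(\dot c)\quad\mbox{almost everywhere}.
\]
We call $z$ its \emph{phase curve}; it equals $\F(\dot c)$ almost everywhere.
This is the usual integrated form of the Euler-Lagrange equations, and the
$C^2$ extremals are the classical solutions. The momentum $J(z)$ of an extremal
is constant.

\section{The Routh equations on a stratum}

Fix $\mu\in\g^*$, with coadjoint orbit $\Orb=\{\mu\circ\Ad_g\}$ and isotropy
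group $G_\mu$, and set $N_\mu=(J\circ\F)^{-1}(\mu)$. Two points of $N_\mu$ on
the same $G$-orbit are on the same $G_\mu$-orbit. We may therefore regard
$N_\mu/G_\mu$ as a subset of $TM/G$. It need not be a manifold.

We first compute $\Gamma$ in a tube $U$ of $M$. Write $\dot s=(v^i,u)$ with
$u\in W$. On $TU$ the Lagrangian is an $H$-invariant function
$l(x,y,v^i,u,\xi)$. Let $p_i$, $n\in W^*$ and $\lambda\in\m^*$ be the variables
dual to $v^i$, $u$ and $\xi$, so that $T^*U=G\times_HY$, where $Y$ is the
representation with coordinates $(x,y,p_i,n,\lambda)$. The Legendre map is
\[
p_i=\fpd{l}{v^i},\qquad n=\fpd lu,\qquad \lambda=\fpd l\xi .
\]
At $[g,s]$ the fundamental vector field of $\Ad_g\eta$ is $[g,s,0,\eta]$ if
$\eta\in\m$, and $[g,s,\eta s,0]$ if $\eta\in\h$. Thus, as in \cite{Schmah},
the body momentum $\nu=J\circ\Ad_g$ is given by
\[
\nu|_\m=\lambda,\qquad
\langle\nu,\eta\rangle=\langle n,\eta y\rangle\quad(\eta\in\h).
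\]

By equivariance it suffices to find $\Gamma$ where $g=e$. Use the coordinates
$(\theta,s)\mapsto[\exp\theta,s]$, $\theta\in\m$, on $M$. The momenta conjugate
to $x^i$ and $y$ are $p_i$ and $n$, and at $\theta=0$ we have
$L=l(s,\dot s,\dot\theta)$. Moreover $\Gamma(J)=0$ gives
$\Gamma(\nu)=\ad^*_\xi\nu$ at $\theta=0$, where
$\langle\ad^*_\xi\nu,\eta\rangle=\langle\nu,[\xi,\eta]\rangle$. The components
of $\Gamma$ are therefore
\begin{equation}\label{gamma}
\dot\theta=\xi,\quad \dot x^i=v^i,\quad \dot y=u,\quad
\dot p_i=\fpd l{x^i},\quad \dot n=\fpd ly,\quad
\dot\lambda=(\ad^*_\xi\nu)|_\m .
\end{equation}

There is in general no connection on $M\to M/G$, but there are connections on
the core. A vector at a point of the core is horizontal for a connection only
if it is fixed by the isotropy group. So the horizontal lifts of the coordinate
fields have the form
\[
X_i=[g,s,\partial/\partial x^i,-\Lambda_i(x)],\qquad \Lambda_i(x)\in\m^H .
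\]
Any smooth functions $\Lambda_i$ with values in $\m^H$ may be used, including
$\Lambda_i=0$. The curvature is represented by
\[
R_{ij}=\fpd{\Lambda_i}{x^j}-\fpd{\Lambda_j}{x^i}+[\Lambda_i,\Lambda_j].
\]
Following \cite{CM}, we replace $\xi$ by the quasi-velocity
$\zeta=\xi+\Lambda_iv^i$. As in \cite{LC,GMY} we keep the momentum condition
implicit, and define the \emph{Routhian} by
\[
\R(x,y,v^i,u,\zeta,\nu)=l(x,y,v^i,u,\zeta-\Lambda_iv^i)-\langle\nu,\zeta\rangle .
\]
The part of $N_\mu/G_\mu$ over the tube is then the quotient by $H$ of the set
on which
\[
\nu\in\Orb,\qquad \fpd\R\zeta=0,\qquad
\langle\nu,\eta\rangle=\Big\langle\fpd\R u,\eta y\Big\rangle\quad(\eta\in\h).
\]
On the core the last condition says that $\nu$ lies in the annihilator
$\h^\circ$ of $\h$.

On this set $\partial\R/\partial v^i$ equals
$\pi_i=p_i-\langle\lambda,\Lambda_i\rangle$, which is an invariant function on
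$T^*U$. Define
\[
D_i\R=\fpd\R{x^i}-\Big\langle\ad^*_{\Lambda_i}\nu,\fpd\R\nu\Big\rangle
=\fpd l{x^i}-\Big\langle\nu,\fpd{\Lambda_j}{x^i}\Big\rangle v^j
+\langle\nu,[\Lambda_i,\zeta]\rangle .
\]
From (\ref{gamma}) we obtain
\begin{equation}\label{gammapi}
\Gamma(\pi_i)=\fpd l{x^i}-\langle\nu,[\zeta-\Lambda_jv^j,\Lambda_i]\rangle
-\Big\langle\nu,\fpd{\Lambda_i}{x^j}\Big\rangle v^j
=D_i\R-\langle\nu,R_{ij}\rangle v^j .
\end{equation}
The remaining momenta, and the corresponding components of $\Gamma$, are
\[
\sigma=(\lambda,n)=\Big(\nu|_\m,\fpd\R u\Big),\qquad
\Psi=\Big((\ad^*_{\zeta-\Lambda_iv^i}\nu)|_\m,\fpd\R y\Big).
\]
They belong to the representation $E=\m^*\oplus W^*$ of $H$. Let
$\rho_1,\ldots,\rho_r$ generate the invariant polynomials on $E$. Then the
$\rho_a(\sigma)$ are invariant functions on $T^*U$, and
$\Gamma(\rho_a(\sigma))=d\rho_a|_\sigma(\Psi)$.

We can now state the reduced problem. A \emph{reduced curve} is a measurable
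map $\check v:I\to N_\mu/G_\mu$, defined up to null sets, with two properties.
On each compact subinterval it takes its values in a compact subset of $TM/G$.
Its image under $\F$ agrees almost everywhere with a continuous curve
$\check z$ in $T^*M/G$, along which every smooth invariant function is locally
absolutely continuous. For example, $[\dot c]$ is a reduced curve whenever $c$
is an extremal with momentum $\mu$.

We say that $\check v$ satisfies the \emph{Routh equations} in the tube $U$ if,
at almost every time at which its base point is in the core,
\begin{equation}\label{R1}
u=0,\qquad \dot x^i=v^i,\qquad
\frac d{dt}\Big(\fpd\R{v^i}\Big)-D_i\R=-\langle\nu,R_{ij}\rangle v^j,
\end{equation}
and
\begin{equation}\label{R2}
\frac d{dt}\rho_a(\sigma)=d\rho_a|_\sigma(\Psi)\quad(a=1,\ldots,r),\qquad
\Psi\in\h\sigma+E^{H_\sigma}.
\end{equation}
All the functions differentiated here are invariant functions of $\check z$, so
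their derivatives exist almost everywhere. The equations are $H$-invariant and
contain no group variable. In geometrical terms, (\ref{R2}) says that $\Psi$ is
tangent to the stratum of $\sigma$ and projects onto the velocity of $[\sigma]$
in $E/H$. Its $W^*$-part is the normal equation mentioned in the introduction.

If the action is free then $W=0$ and $\m=\g$, and (\ref{R2}) reads
$\dot\nu=\ad^*_{\zeta-\Lambda_iv^i}\nu$. We then have the implicit
Lagrange-Routh equations of \cite{GMY}. If in addition
$\partial\R/\partial\zeta=0$ can be solved for $\zeta$, that equation allows us
to substitute for $\zeta$ before differentiating $\R$. The result is the
reduced system of \cite[Section~6]{CM}, with $\nu\in\Orb$ in place of the
coordinates $\theta^\alpha$ used there.

\section{The reconstruction method}

In the classical method one takes any lift $z$ of a reduced solution, and
writes the difference between the required velocity and $\dot z$ as
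$\xi(t)z(t)$, with $\xi(t)\in\g$. One then replaces $z$ by $gz$, where
$g^{-1}\dot g=\xi$. If the orbits along the curve have constant dimension then
$\xi$ can be chosen locally bounded. If they do not, $\xi$ may behave like
$1/t$, as in Section~7.2. We therefore lift the curve in stages, starting with
the directions normal to the stratum. No Lagrangian is involved at this point.

\begin{theorem}\label{lift}
Let $G$ act properly on $P$, and let $\check z:I\to P/G$ be continuous. Let
$\check w:I\to TP/G$ be measurable, lie over $\check z$ almost everywhere, and
take its values in a compact set on each compact subinterval. There is a
locally Lipschitz curve $z$ in $P$, with $[z]=\check z$ everywhere and
$[\dot z]=\check w$ almost everywhere, if and only if
\begin{itemize}
\item[\rm(i)] for every smooth invariant function $f$ on $P$, the function
$f\circ\check z$ is locally absolutely continuous, with derivative
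$df(\check w)$ almost everywhere; and
\item[\rm(ii)] $\check w(t)$ is tangent to its stratum for almost every $t$.
\end{itemize}
\end{theorem}

\begin{proof}
Necessity follows from the chain rule and (Z). For sufficiency, call a curve
$z$ with the stated properties a lift. Lifts on two adjacent compact intervals
can be joined, after one of them has been translated by an element of $G$. It
is therefore enough to find a lift near each $t_0\in I$.

Let $H$ be the isotropy group of a point over $\check z(t_0)$. We use induction
on the pair consisting of the dimension of $H$ and its number of components,
ordered lexicographically. The induction runs over all $G$, $P$ and $\check w$
at once.

Take a tube about this point, and a compact interval $I_0$, a neighbourhood of
$t_0$ in $I$, on which $\check z$ stays in the tube. On $I_0$ the class
$\check w(t)$ is the $H$-orbit of a point
\[
(x,y,a,b,\xi)\in\reals^d\times W\times\reals^d\times W\times\m,
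\]
where $\dot s=(a,b)$. There is a constant $B$ such that $|a|,|b|,|\xi|\leq B$.
The quantities $x(t)$, $a(t)$, $[y](t)\in W/H$ and $[y,b](t)\in TW/H$ do not
depend on the representative. By (i), $x$ is Lipschitz and $\dot x=a$. Let $C$
be the closed set of times in $I_0$ at which $y=0$. By (ii) and
(\ref{tangent}), $b=0$ almost everywhere on $C$.

Let $I'$ be a component of $I_0\setminus C$. On $I'$ the curve $[y,b]$
satisfies the hypotheses of the theorem for the action of $H$ on $W$. Condition
(i) holds because an $H$-invariant function of $y$ is an invariant function on
the tube, and (ii) holds by (\ref{tangent}). All the isotropy groups met on
$I'$ are proper subgroups of $H$. By the inductive hypothesis, and by joining
local lifts, there is a locally Lipschitz curve $\tilde y:I'\to W$ over $[y]$
such that $[\tilde y,\dot{\tilde y}]=[y,b]$ almost everywhere. In particular
$\tilde y$ is $B$-Lipschitz on $I'$.

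Make such a choice on each component, and put $\tilde y=0$ on $C$. Since
$|\tilde y|=|y|$ is continuous and vanishes on $C$, we have
$|\tilde y(t)|\leq B\,{\rm dist}(t,C)$. If $t$ and $t'$ do not lie in a common
component then $C$ meets the closed interval between them, and so
\[
|\tilde y(t)-\tilde y(t')|\leq|\tilde y(t)|+|\tilde y(t')|\leq B|t-t'|.
\]
Thus $\tilde y$ is $B$-Lipschitz on all of $I_0$. By (Z),
$\dot{\tilde y}=0=b$ almost everywhere on $C$. Hence
$[\tilde y,\dot{\tilde y}]=[y,b]$ almost everywhere on $I_0$. (If $W=0$, as
happens when $H$ is trivial, then $C=I_0$ and no inductive hypothesis has been
used.)

It follows that for almost every $t$ there is some $\tilde\xi\in\m$, with
$|\tilde\xi|\leq B$, such that
$(x,\tilde y,\dot x,\dot{\tilde y},\tilde\xi)$ represents $\check w(t)$. By
Filippov's lemma $\tilde\xi$ may be chosen to depend measurably on $t$. Since
it is bounded, the equation $g^{-1}\dot g=\tilde\xi$ has a Lipschitz solution
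$g:I_0\to G$. The curve $z=[g,x,\tilde y]$ is Lipschitz and lies over
$\check z$. Its velocity is $[g,x,\tilde y,\dot x,\dot{\tilde y},\tilde\xi]$
almost everywhere, so it is a lift.
\end{proof}

Each equation solved in this construction has a bounded right-hand side. The
unbounded part of the classical reconstruction equation has been absorbed in
the choice of $\tilde y$.

\section{The reduction theorem}

\subsection{The general case}

\begin{theorem}\label{main}
Let $G$ act properly on $M$, let $L$ be any invariant Lagrangian, and let
$\mu\in\g^*$. For a reduced curve $\check v$ in $N_\mu/G_\mu$ the following are
equivalent.
\begin{itemize}
\item[\rm(a)] There is an extremal $c$ with momentum $\mu$ such that
$[\dot c]=\check v$ almost everywhere.
\item[\rm(b)] The curve $\check v$ satisfies the Routh equations
{\rm(\ref{R1})} and {\rm(\ref{R2})} in each of a countable family of tubes
whose cores cover $M$.
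\item[\rm(c)] The vector $\Gamma(\check v)$ is almost everywhere tangent to its
stratum in $T^*M$, and for each smooth invariant function $f$ on $T^*M$ the
derivative of $f\circ\check z$ is $df(\Gamma(\check v))$ almost everywhere.
\end{itemize}
When these conditions hold, the Routh equations are satisfied in every tube and
for every connection. Moreover, for any $t_0$, the phase curve of $c$ may be
taken through any point of $J^{-1}(\mu)$ over $\check z(t_0)$.
\end{theorem}

\begin{proof}
At a point of $T^*U=G\times_HY$ with $g=e$ and $y=0$ the isotropy group is
$H_\sigma$, since $H$ acts trivially on $x$ and $p_i$. If also $u=0$, then
(\ref{tangent}), applied to $Y$, and (\ref{gamma}) show that
\begin{equation}\label{tang2}
\Gamma\mbox{ is tangent to its stratum}\iff\Psi\in\h\sigma+E^{H_\sigma}.
\end{equation}

Suppose that (a) holds, and take any tube and any connection. At almost every
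time, $\dot c$ is tangent to its stratum in $M$, and $\dot z=\Gamma(\dot c)$ is
tangent to its stratum in $T^*M$. On the core, the first statement gives $u=0$.
The second then gives the last condition in (\ref{R2}), by (\ref{tang2}). The
differential equations follow from (\ref{gamma}) and (\ref{gammapi}). This
proves (b).

Suppose that (b) holds. Fix one of the tubes, and let $C$ be the set of times
spent over its core. It suffices to verify (c) almost everywhere on $C$. The
tangency follows from (\ref{tang2}). Let $f$ be an invariant function, which we
write on $T^*U$ as $f(x,y,\pi,\sigma)$, and put $f_0=f(x,0,\pi,\sigma)$. By
Schwarz's theorem $f_0$ is a smooth function of the $x^i$, the $\pi_i$ and the
$\rho_a(\sigma)$. By the Routh equations and (\ref{gammapi}), the derivative of
each of these along $\check z$ is given by $\Gamma$ almost everywhere on $C$.
The same is therefore true of $f_0$. The invariant function $f-f_0$ vanishes
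where $y=0$. Its derivative along $\check z$ is thus zero almost everywhere on
$C$, by (Z). We also have $\Gamma(f-f_0)=0$ there, because $u=0$. This proves
(c).

Suppose that (c) holds. Apply Theorem~\ref{lift} with $P=T^*M$ and
$\check w=\Gamma(\check v)$. Since $\Gamma$ is equivariant, we obtain a locally
Lipschitz curve $z$ over $\check z$ such that, for almost every $t$,
$\dot z(t)=\Gamma(v(t))$ for some $v(t)$ in the class $\check v(t)$. Let $c$ be
the projection of $z$ to $M$. Projecting the last equation gives $\dot c=v$, so
$c$ is an extremal and $[\dot c]=\check v$. Its momentum is constant and
belongs to $\Orb$, so a translate of $c$ has momentum $\mu$. A further
translation by an element of $G_\mu$ moves $z(t_0)$ to any prescribed point of
$J^{-1}(\mu)$ over $\check z(t_0)$.
\end{proof}

When $\F$ is a diffeomorphism, the equivalence of (a) and (c) is in substance a
part of singular symplectic reduction \cite{SL,BL}. That argument rests on the
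fact that a Hamiltonian flow preserves isotropy groups. This fact is not
available for a singular Lagrangian, and its failure is exactly what obstructs
uniqueness.

Let $\check v$ be a solution of the Routh equations. By a \emph{reconstruction}
of $\check v$ we mean the phase curve of an extremal as in (a).

\begin{proposition}\label{unique}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] For every $t_0$, exactly one reconstruction passes at time $t_0$
through each point of $J^{-1}(\mu)$ over $\check z(t_0)$.
\item[\rm(ii)] The orbit type of $\check z(t)$ is constant, and $\check v(t)$
has this same orbit type for almost every $t$.
\end{itemize}
In this case the reconstructions form a single $G_\mu$-orbit, and they are
smooth if $\check v$ has smooth local representatives.
\end{proposition}

\begin{proof}
Assume (i), and let $z$ be a reconstruction. If $k\in G_{z(t_0)}$ then $kz$ is
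a reconstruction through the same point, so $kz=z$. As $t_0$ is arbitrary,
$K=G_{z(t)}$ is independent of $t$. Then $K$ fixes $\dot c$. Since
$G_{\dot c}\subset G_z$ by the equivariance of $\F$, (ii) follows.

Assume (ii), and let $z$ be a reconstruction. Then $G_{\dot c}=G_z$ almost
everywhere, so $\dot z=\Gamma(\dot c)$ is fixed by $G_z$. Take a tube of $T^*M$
about $z(t_0)$, and let $K=G_{z(t_0)}$. Near $t_0$ the curve lies in the core
$G/K\times\reals^d$, and its velocity is $[g,x,0,\dot x,0,\xi]$ with $\xi$
fixed by $K$. The functions $x(t)$ and $\xi(t)$ are consequently determined by
$\check v$. The $G/K$-component of $z$ is an integral curve of the invariant
vector field defined by $\xi(t)$. This field is smooth on $G/K$, and bounded
and measurable in $t$, so its integral curves are unique. Hence the set of
times at which two reconstructions agree is open as well as closed, which
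proves (i). If $\check v$ has smooth local representatives then $x$ and $\xi$
are smooth, and so is $z$.
\end{proof}

Condition (ii) always holds for a free action. In that case we recover the
correspondence between full and reduced solutions found in \cite{CM,LC,GMY}.

\subsection{The regular case}

For a regular Lagrangian the correspondence can be stated in terms of classical
solutions. We do not assume that $\F$ is injective, or that the Hessian is
non-singular in the group directions.

\begin{theorem}\label{regular}
Let $G$ act properly and let $L$ be regular. Then $c\mapsto[\dot c]$ is a
bijection from the $G_\mu$-orbits of smooth solutions on $I$ with momentum
$\mu$ to the continuous reduced curves on $I$ which satisfy the Routh
equations.
\end{theorem}

\begin{proof}
The map is well defined by Theorem~\ref{main}, and it is injective because a
smooth solution is determined by its initial velocity. Let $\check v$ be a
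continuous solution of the Routh equations. Theorem~\ref{main} provides an
extremal $c$, possibly with corners, with phase curve $z$.

Fix $t_0$. The vectors in the class $\check v(t_0)$ which $\F$ maps to $z(t_0)$
form an orbit of the compact group $G_{z(t_0)}$. This orbit is discrete because
$\F$ is a local diffeomorphism, so it is finite. Composing $z$ with the local
inverses of $\F$ at its points, we obtain Lipschitz curves $v_1,\ldots,v_N$ in
$TM$, defined near $t_0$. Now $\dot c$ is locally bounded and $\check v$ is
continuous. So, ignoring a null set of times, every limit point of $\dot c(t)$
as $t\to t_0$ belongs to that finite orbit. Hence for almost every $t$ near
$t_0$ there is a $j$ with $\dot c(t)=v_j(t)$. At such a time
$T\F(\dot v_j)=\dot z=\Gamma(v_j)$, that is, $\dot v_j=\Gamma_L(v_j)$.

Let $f$ be an invariant function on $TM$. Near $t_0$ the continuous function
$f\circ\check v$ agrees at each time with one of the Lipschitz functions
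$f\circ v_j$. It is therefore Lipschitz: for $t'$ close to any given $t$, only
those $j$ can occur which also occur at $t$. By (Z) its derivative is
$\Gamma_L(f)$ almost everywhere. The vector field $\Gamma_L$ is invariant, and
hence tangent to the strata of $TM$. We may thus apply Theorem~\ref{lift} with
$P=TM$ and $\check w=\Gamma_L(\check v)$. It gives a locally Lipschitz curve
$v$ over $\check v$ with $\dot v=\Gamma_L(v)$ almost everywhere. Such a curve
is a smooth integral curve of $\Gamma_L$, and a translate of it has momentum
$\mu$.
\end{proof}

For the rest of this subsection suppose that the Hessian of $L$ is everywhere
positive-definite. Then $\F$ is a diffeomorphism onto an open set, so every
extremal is smooth. The isotropy group $K=G_{\dot c(t)}$ is constant along a
solution and is contained in $G_\mu$. The isotropy group of $c(t)$ may vary,
but the part of it which fixes the momentum varies very little.

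\begin{proposition}\label{cross}
If the Hessian of $L$ is positive-definite and $c$ is a solution with momentum
$\mu$, then $G_{c(t)}\cap G_\mu=K$ outside a discrete set of times.
\end{proposition}

\begin{proof}
We may replace $G$ by its closed subgroup $G_\mu$, and so assume that $G$ fixes
$\mu$. Take a tube about $c(t_0)$, write $c(t)=[\exp\theta(t),s(t)]$, and let
$\dot c(t_0)=[e,0,a,\xi_0]$, where $a=\dot s(t_0)$. The map
$\xi\mapsto(\partial l/\partial\xi)(0,a,\xi)$ is $H_a$-equivariant, and it is
injective by strict convexity. Its value at $\xi_0$ is $\mu|_\m$, which is
fixed by $H$. So $H_a$ fixes $\xi_0$, and $K=H_a$.

For $t\neq t_0$ the vector $s(t)/(t-t_0)$ has the same isotropy group as
$s(t)$, and it tends to $a$ as $t\to t_0$. By the slice theorem, $H_{s(t)}$ is
conjugate to a subgroup of $K$ for $t\neq t_0$ close to $t_0$. Thus $G_{c(t)}$
is conjugate to a subgroup of $K$. It also contains $K$, so it equals $K$.
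\end{proof}

Suppose in particular that $G_\mu=G$, as happens if $G$ is Abelian or $\mu=0$.
Then a solution lies in a single stratum except at isolated times; for
geodesics orthogonal to the orbits, compare \cite[Section~3]{AKLM}. Moreover
(\ref{R2}) follows from (\ref{R1}). Indeed, on the core with $u=0$, the
argument just given shows that $\xi$ is fixed by $H$. So $n$ and
$\partial l/\partial y$ are $H$-fixed elements of $W^*$, and they vanish. Thus
$\sigma$ is constant and $\Psi=0$. In this case it is enough to solve
(\ref{R1}) on one stratum, and to pass through the exceptional times by
requiring $\check v$ to be continuous. Section~7.1 shows that both conclusions
fail for general $\mu$.

\subsection{Weaker symmetry assumptions}

For a non-proper action the quotient need not be Hausdorff, and a reduced curve
is best specified by a representative. Condition (c) of Theorem~\ref{main} is
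then replaced by the requirement that the representative should satisfy the
equations of motion modulo vectors tangent to the orbits.

\begin{proposition}\label{nonproper}
Let $G$ act on $M$, not necessarily properly, and let $L$ be invariant. Let
$v:I\to N_\mu$ be measurable and locally bounded, and let $\F(v)$ agree almost
everywhere with a locally Lipschitz curve $z$ such that
$\Gamma(v)-\dot z\in\g z$ almost everywhere. If all the groups $G_{z(t)}$ are
compact, there is an extremal $c$ with momentum $\mu$ such that
$\dot c(t)\in G_\mu v(t)$ almost everywhere.
\end{proposition}

\begin{proof}
Let $H=G_{z(t_0)}$. Choose an $H$-invariant metric on $T^*M$, and let $S_0$ be
a small ball in the orthogonal complement of $\g z(t_0)$. The map
$\chi:G\times_HS_0\to T^*M$, $\chi[g,s]=g\exp s$, is an equivariant local
diffeomorphism, and $G$ acts properly on its domain. Near $t_0$, transfer $z$
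and $\Gamma(v)$ by a local inverse of $\chi$, obtaining $z'$ and $w'$. Then
$z'$ is Lipschitz and $w'-\dot z'$ is tangent to the orbits. So $[w']$
satisfies the hypotheses of Theorem~\ref{lift}. The image under $\chi$ of a
lift of $[w']$ is a local lift of $[\Gamma(v)]$. We join these local lifts, and
conclude as in the proof of Theorem~\ref{main}.
\end{proof}

This covers all free actions, proper or not. The compactness hypothesis cannot
simply be omitted, as Section~7.3 shows.

The quasi-invariant Lagrangians of \cite{LCV} can be accommodated by the
standard device of extending the group. Let $M$ be connected and the action
proper, and suppose that for each $g$ the difference $L\circ g-L$ is the total
derivative of a function $F$ on $M$. All such pairs $(g,F)$ form a Lie group,
an extension of $G$ by $\reals$. It acts properly on $M\times\reals$ by
$(m,r)\mapsto(gm,r-F(m))$, and it leaves $L+\dot r$ invariant. The extremals of
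$L+\dot r$ are those of $L$, accompanied by an arbitrary locally Lipschitz
function $r(t)$. This Lagrangian is singular, but Theorem~\ref{main} applies to
it.

\section{Simple mechanical systems}

Let $L=\half\kappa(v,v)-V$, where $\kappa$ is an invariant Riemannian metric
and $V$ an invariant function. Using the normal exponential map of a stratum,
we may choose tubes in which the $W$-directions are orthogonal to the core. We
take the mechanical connection on the core, for which the $X_i$ are orthogonal
to the orbits. Where $y=0$ and $u=0$ we then have $n=0$ and
\[
L=\half\kappa_{ij}(x)v^iv^j+\half\langle{\mathbb I}(x)\zeta,\zeta\rangle-V(x).
\]
Here ${\mathbb I}(x):\m\to\m^*\cong\h^\circ$ is the locked inertia tensor,
which is invertible on $\m$. Thus $\zeta={\mathbb I}^{-1}\nu$, and the Routhian
becomes
\[
\R^\mu=\half\kappa_{ij}v^iv^j-\big(V+\half\langle\nu,{\mathbb I}^{-1}\nu\rangle\big),
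\qquad\nu\in\Orb\cap\h^\circ .
\]

It remains to interpret $\partial l/\partial y$. Take a curve in the core with
velocity $v$. Along it $\partial L/\partial\dot y=0$. The $y$-component of the
Euler-Lagrange expression is therefore $-\partial l/\partial y$, and it is also
$\kappa(\nabla_{\dot c}\dot c+\grad V,\partial/\partial y)$. Now $\grad V$ is
fixed by the isotropy group, so it is tangent to the stratum. Hence
\[
\fpd ly=-\kappa\Big(\II(v,v),\fpd{}y\Big),
\]
where $\II$ is the second fundamental form of the stratum.

\begin{proposition}\label{simple}
For a simple mechanical system, a reduced curve comes from a solution if and
only if, at almost every time over each core, it satisfies {\rm(\ref{R1})} with
the Routhian $\R^\mu$, together with
\begin{equation}\label{spin}
\frac d{dt}f(\lambda)=df|_\lambda\big((\ad^*_\xi\nu)|_\m\big),\qquad
\II(v,v)=0 .
\end{equation}
Here $\lambda=\nu|_\m$, $\xi={\mathbb I}^{-1}\nu-\Lambda_iv^i$, and $f$ runs
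over the $H$-invariant polynomials on $\m^*$.
\end{proposition}

\begin{proof}
Let $c$ be a solution, and let $C$ be the set of times it spends in the core.
Equation (\ref{R1}) and the first equation of (\ref{spin}) follow from
Theorem~\ref{main}. By (Z), used twice, $y$, $\dot y$ and $\ddot y$ vanish
almost everywhere on $C$. At such times the normal part of
$\nabla_{\dot c}\dot c$ is $\II(\dot c,\dot c)$. It is zero because
$\nabla_{\dot c}\dot c=-\grad V$.

Conversely, suppose that the stated equations hold. Then, almost everywhere on
$C$, $\sigma=(\lambda,0)$ and $\Psi=((\ad^*_\xi\nu)|_\m,0)$. Since $H_\sigma$
fixes $\nu$ and $\xi$, it fixes $\Psi$. The function
$\rho_a(\lambda,n)-\rho_a(\lambda,0)$ is annihilated by $\Psi$, and by (Z) its
derivative vanishes almost everywhere on $C$. So (\ref{R2}) follows from
(\ref{spin}) with $f=\rho_a(\cdot,0)$, and Theorem~\ref{main} applies.
\end{proof}

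The differential equations here are the Lagrangian counterpart of the system
described in \cite{Hoch} for a single orbit type: a particle in the quotient of
the stratum, carrying a spin variable in $(\Orb\cap\h^\circ)/H$. The condition
$\II(v,v)=0$ selects those of its motions which require no force of constraint.
On an open stratum it is vacuous.

\section{Illustrative examples}

The first example returns to the two particles of the introduction. The other
two show that the main theorem cannot be strengthened in certain natural ways.

\subsection{Two particles in space}

Let $M=(\reals^3\setminus\{0\})^2$ and $G=SO(3)$, with
$L=\half(|\dot q_1|^2+|\dot q_2|^2)-V$. The action is free except on the
collinear stratum $q_a=x^ae$, $x^1>0$, where $H=SO(2)$. There $\m^H=0$, so
$\Lambda_i=0$, and $\mathbb I$ is multiplication by $(x^1)^2+(x^2)^2$. The
space $(\Orb\cap\h^\circ)/H$ is a single point, and $\R^\mu$ is the function
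(\ref{beads}).

The normal vectors to the stratum are $(-x^2b,x^1b)$ with $b\perp e$. The inner
product of such a vector with the acceleration of a collinear curve is
$2(x^1\dot x^2-x^2\dot x^1)\,\dot e\cdot b$. Since
$|\dot e|=|\mu|/\mathbb I$, the normal equation is
\[
|\mu|\,(x^1v^2-x^2v^1)=0 .
\]
This is the equation missing from the introduction. It expresses the classical
fact that a collinear motion with non-zero angular momentum keeps its shape.

Now let $C$ be any closed subset of $[1,2]$, and choose a smooth function
$\phi$ whose zero set in $[1,2]$ is $C$. For $1\leq t\leq2$ and small
$\epsilon>0$, let the particles move in a fixed plane, with polar coordinates
\[
r_1=t,\quad\theta_1=-\frac1t,\qquad
r_2=(t^{-2}+\epsilon\dot\phi)^{-1/2},\quad\theta_2=\theta_1+\epsilon\phi .
\]
Then $r_a^2\dot\theta_a=1$, and $\dot r_a>0$ if $\epsilon$ is small enough. We
may therefore define smooth functions $V_a$ by
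$V_a'(r_a)=r_a^{-3}-\ddot r_a$, extended arbitrarily outside the range of
$r_a$. The curve is a solution for the potential $V_1(|q_1|)+V_2(|q_2|)$. Once
$\epsilon|\phi|<\pi$, it is collinear exactly when $t\in C$.

In particular $C$ may be a Cantor set of positive measure. The solution then
spends a positive amount of time in the singular stratum without staying there
for any interval. This is why the Routh equations are imposed at almost every
time, rather than on a succession of intervals.

\subsection{A singular Lagrangian on the plane}

Let $SO(2)$ act on $M=\mathbb C$, and take $L=(|\dot q|^2-1)^2$ and $\mu=0$.
Every Lipschitz curve which has unit speed almost everywhere is an extremal,
with phase curve $(q,0)$. A point of $TM/G$ is determined by the invariants
$|q|^2$, $\bar q\dot q$ and $|\dot q|^2$. For $0<\alpha<\pi/2$ consider the
spiral
\[
q(t)=t\cos\alpha\,\exp(i\tan\alpha\,\log|t|),\qquad q(0)=0 .
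\]
Its reduction is
\[
|q|^2=t^2\cos^2\alpha,\qquad
\bar q\dot q=t\,e^{i\alpha}\cos\alpha,\qquad|\dot q|^2=1 .
\]
So this solution of the Routh equations is polynomial in $t$. The classical
reconstruction equation is $\dot\theta=(\tan\alpha)/t$, which cannot be
integrated through $t=0$. There is in fact no $C^1$ reconstruction, since for a
$C^1$ curve with $q(0)=0$ the quotient $\bar q\dot q/t$ has a real limit. Thus
Lipschitz extremals cannot be replaced by $C^1$ extremals in
Theorem~\ref{main}, even for analytic data. The phase curve changes stratum at
$t=0$, and the two halves of the spiral may be rotated independently, in
agreement with Proposition~\ref{unique}.

Consider also the constant reduced curve $q=0$, $|v|=1$. The differential of
every invariant function on $T^*M$ vanishes at the origin, so all the
differential equations in condition (c) of Theorem~\ref{main} are satisfied.
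But no curve remains at the origin with unit speed. The tangency condition
therefore cannot be dropped.

\subsection{A non-proper action}

Let $\reals$ act on $\reals^2$ by the boosts
$(a,b)\mapsto(e^\tau a,e^{-\tau}b)$, and take the regular Lagrangian
$L=\dot a\dot b$. Let $v(t)$ be the zero vector at $(a(t),0)$, where $a(t)=0$
for $t\leq0$ and $a(t)=e^{-1/t}$ for $t>0$. This is a smooth curve in $N_0$. We
have $\Gamma(v)=0$, and the velocity of $z=\F(v)$ is tangent to the orbit at
every time. So all the hypotheses of Proposition~\ref{nonproper} hold, except
that the isotropy group of the origin is not compact. Condition (c) of
Theorem~\ref{main} holds too. However, an extremal with zero velocity is
constant, whereas $v$ visits two different orbits. Reconstruction is thus
impossible, and neither result extends to arbitrary actions.

\end{document}
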